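\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Lk}{\mathfrak{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Low-soundness direct-product testers from Kaufman--Oppenheim complexes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Donnell and Singer proved that the Kaufman--Oppenheim coset complexes give sparse, strongly explicit direct-product testers with arbitrarily small constant soundness. Almost all of their argument goes into showing that the links have $r$-triword (or swap coboundary) expansion $\exp(-O(r^{.67}))$. We give a self-contained proof of this in a few pages, with the stronger bound $r^{-O(1)}$, over every finite field. We view an edge labeling as an approximate homomorphism defined on short diagonal windows of a unitriangular group, and then repeatedly double the length of the windows. Each doubling loses a constant factor. The bound needs no spectral expansion, color restriction, induction on links, or Dehn functions.
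\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the following theorem of O'Donnell and Singer~\cite{OS25} about the complexes $\A_n(\R)$ of Kaufman, Oppenheim, and Weinberger~\cite{KO23,KOW25}. The terms are defined in \S\ref{sec:high}.

\begin{theorem}[Direct-product testing]\label{thm:dp}
Let $\delta>0$, $k\ge\exp(\poly(1/\delta))$, and $n\ge\exp(\poly(k))$, and let $p\ge\poly(n)$ be prime. For $|\R|=Q=p^s$ with $s>3n$, the V-test on the $k$-vertex faces of $\A_n(\R)$ is $\delta$-sound. These faces form a strongly explicit family of hypergraphs with $N=\Theta_{n,p}(Q^{(n+1)^2-1})$ vertices and $p^{O(n^3)}\cdot N$ hyperedges.\footnote{The last count is printed as $p^{O(n^2)}\cdot N$ in \cite{OS25}. The hypergraphs here are the same ones, but their vertex stabilizers have order $p^{\Theta(n^3)}$, so the exponent has to be corrected; see \S\ref{sec:global}. The factor is independent of $s$ in either case.}
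\end{theorem}

\noindent The first testers with linearly many hyperedges and arbitrarily small soundness came from quotients of symplectic buildings~\cite{BLM24,DDL24}, and they led to quasilinear PCPs~\cite{BMVY25}. The appeal of Theorem~\ref{thm:dp} is that its complexes are elementary.

\medskip

By the work of Bafna--Minzer~\cite{BM24} and Dikstein--Dinur~\cite{DD24a}, a good spectral high-dimensional expander is a tester once it has two further properties:
\begin{enumerate}
\item globally, it has no nontrivial covers of small degree;
\item locally, its links have $r$-triword expansion at least $\exp(-r^{.99})$.
\end{enumerate}
The first property was proved for $\A_n(\R)$ in \cite{KOW25}. The second is the contribution of \cite{OS25}, and it is what we reprove. Every link of a nonempty face of $\A_n(\R)$ is one of the complexes $\Lk_W$ of \S\ref{sec:unip}, with degree parameter $\kappa=3$ and set of pinned colors $W$. The vertex link is $\Lk_\emptyset$.

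\begin{theorem}[Triword expansion of links]\label{thm:link}
Let $r\ge1$, $n\ge 50r^2$, and $W\subseteq[n]$ with $|W|\le n/2$. For every finite field $\F$ and every $\kappa\ge0$, the complex $\Lk_W$ has $r$-triword expansion at least $(2r)^{-O(1)}$ over every group $\Gamma$. The implied constant is absolute.
\end{theorem}

This contains \cite[Theorem~1.2]{OS25}, which gives $\exp(-O(r^{.67}))$ over prime fields of size $p\gg r^2n^2$. That proof uses the spectral pinning and restriction induction of \cite{BLM24} (see also \cite{DD24c,DDL24}) to get down to three well-separated colors. It treats those by the Dehn method of \cite{KO21} and a long derivation of Steinberg relations.

The closest later work is by Dikstein, Oppenheim, and Valentiner-Branth~\cite{DOV26}, who obtained the first inverse-polynomial bound, $\Omega(r^{-34})$, for bounded-degree complexes. Their theorem concerns Kac--Moody--Steinberg complexes over large fields, whose vertex links are the case $\kappa=0$ of ours. Their proof restricts to $\poly(r)$ random color sets, passes to links by a local-to-global theorem, and applies the Dehn method. It then splits the Dehn function over a product of smaller groups and analyzes the factors. We do not try to match their exponent.

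\medskip

Our proof of Theorem~\ref{thm:link} uses none of these reductions. It goes directly to a statement about the graded unipotent group $U$ and its block-diagonal subgroups $H_W$. Roughly, a matrix is $(m,5)$-short if it is supported on five consecutive $m\times m$ diagonal blocks and the entries between them. A local homomorphism is a map on short matrices that nearly respects products inside a window and commutation between disjoint windows (Definition~\ref{def:local}).

\begin{theorem}[Extension from windows]\label{thm:ext}
Let $m\ge1$ and $\rho\ge2$ satisfy $n+1\le\rho m$, and let $W\subseteq[n]$.
\begin{enumerate}
\item[(i)] Every element of $H_W$ is a product of at most $\rho^{O(1)}$ elements of $H_W$ that are $(m,5)$-short.
\item[(ii)] Every $\eps$-local homomorphism on $H_W$ at scale $(m,5)$ extends to a $\rho^{O(1)}\eps$-homomorphism on $H_W$.
\end{enumerate}
\end{theorem}

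Several ingredients are borrowed. Cone arguments go back to Gromov~\cite{Gro10}, and the one in \S\ref{sec:gauge} reproves a fact from \cite{DD24c}. Relating coboundary expansion of coset complexes to group presentations is due to \cite{KO21}, and the link between cochains and approximate homomorphisms is studied in \cite{CL23}. The commutator calculations in \S\ref{sec:missing} follow the classical ones for Steinberg groups~\cite[\S5]{Mil71}; see also \cite{BD01}. From \cite{OS25} we take the graded block matrices, the retractions, the use of spare blocks as working space, and the interchange identity. Lemma~\ref{lem:div} is a form of Castelnuovo's base-point-free pencil trick. What we add is the doubling scheme, which needs the commutator calculation only for at most ten blocks, and the direct passage from labelings to local homomorphisms.

\subsection*{Organization of the rest of the paper}
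In \S\ref{sec:high} we define the tester and triword expansion and outline the argument, and \S\ref{sec:prelim} sets up the groups. Theorem~\ref{thm:link} is proved modulo Theorem~\ref{thm:ext} in \S\ref{sec:link}, and Theorem~\ref{thm:ext} is proved in \S\ref{sec:ext}. These two sections rely on no outside results. In \S\ref{sec:global} we deduce Theorem~\ref{thm:dp} from the same earlier theorems that \cite{OS25} uses for this step.

\section{High-level description of components}\label{sec:high}

\subsection{Direct-product testing}

Let $\R=\F_p[t]/(q)$, where $q$ has degree $s>3n$ and is either $t^s$ or irreducible. Both choices appear in \cite{OS25}. Index rows and columns by $0,\dots,n$, read modulo $n+1$. Let $K_a\le\SL_{n+1}(\R)$ be generated by the transvections that have an entry of degree at most $3$ in a position $(i,i+1)$ with $i+1\ne a$. The top faces of $\A_n(\R)$ are the tuples $(gK_0,\dots,gK_n)$, weighted by choosing $g\in\SL_{n+1}(\R)$ uniformly. The vertex $gK_a$ has \emph{color} $a$. Smaller faces get the induced weights, and links get the conditional weights.

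Suppose each $k$-vertex face $w$ carries a function $f_w:w\to\Sigma$. The \emph{V-test} draws a top face and two random $k$-subsets $w,w'$ of it with $|w\cap w'|=\sqrt k$. It accepts if $f_w$ and $f_{w'}$ agree on $w\cap w'$. The test is \emph{$\delta$-sound} if, for every alphabet $\Sigma$, acceptance probability at least $\delta$ implies that some function $f$ on the vertices satisfies
\[
\Pr_w\big[f_w\text{ and }f\text{ differ on at most an }\exp(-1/\delta^{\Omega(1)})\text{ fraction of }w\big]\ge\delta^{O(1)}.
\]

\subsection{Triword expansion}

A \emph{cochain} on a weighted complex is a map $\omega$ from directed edges to a group $\Gamma$ with $\omega(v,u)=\omega(u,v)^{-1}$. Its \emph{defect} is the probability that $\omega(u,v)\omega(v,w)\omega(w,u)\ne1$ on a random triangle. It is a \emph{cocycle} if its defect is $0$. It is a \emph{coboundary} if $\omega(u,v)=\gamma(u)\gamma(v)^{-1}$ for some vertex labeling $\gamma$. The complex has \emph{coboundary} (respectively \emph{cosystolic}) \emph{expansion at least $\beta$} over $\Gamma$ if every cochain of defect $\eps$ differs from some coboundary (respectively cocycle) on edges of total weight at most $\eps/\beta$.

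The \emph{faces complex} $X^{(r)}$ has as vertices the $r$-vertex faces of $X$. Several of these form a face if they are disjoint and their union lies in $X$. A random face is obtained by drawing a top face of $X$ and then disjoint random $r$-subsets of it. The \emph{$r$-triword expansion} of $X$ is the coboundary expansion of $X^{(r)}$.

\subsection{Approximate homomorphisms of the unipotent group}

A link is the coset complex of a group $G$ of unitriangular matrices. A set $S$ of $r$ colors cuts the diagonal in $r$ places, which gives a block-diagonal subgroup $G_S$. A cochain of defect $\eps$ will give us exact homomorphisms $\psi_S:G_S\to\Gamma^G\rtimes G$ that nearly agree on the overlaps of their domains. Our task is to glue them together.

A random $S$ is likely to leave uncut any two given windows of length a small multiple of $n/r$. So the $\psi_S$ glue at once on such windows, with error $O(\eps)$. We then lengthen the windows. For a window of between six and ten blocks, the only new entries are in the top right block. We define the map there by two commutators, and check the relations with a constant factor loss. After $O(\log r)$ such steps the window is the whole matrix and the error is $r^{O(1)}\eps$. Averaging over a base point turns the resulting map into a vertex labeling.

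\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $[g,h]=ghg^{-1}h^{-1}$. In every group,
\begin{equation}\label{eq:comm}
[ab,c]=a[b,c]a^{-1}\,[a,c],\qquad [a,bc]=[a,b]\,b[a,c]b^{-1}.
\end{equation}

\subsection{The graded unipotent group and the local complex}\label{sec:unip}

Fix a finite field $\F$ and an integer $\kappa\ge0$. Let $U$ be the group of upper unitriangular matrices $(g_{ij})_{0\le i,j\le n}$ over $\F[t]$ with $\deg g_{ij}\le\kappa(j-i)$ for $i<j$. For an interval $I$ of indices, let $U_I$ be the subgroup of matrices that equal the identity outside $I\times I$. Then $U_I\cap U_J=U_{I\cap J}$, and $U_I$ commutes with $U_J$ when $I\cap J=\emptyset$.

We think of a color $\ell\in[n]$ as a cut between the indices $\ell-1$ and $\ell$. For $S\subseteq[n]$, let
\[
H_S=\{g\in U:\ g_{ij}=0\text{ whenever }i<\ell\le j\text{ for some }\ell\in S\}.
\]
Taking the block-diagonal part of a matrix is a homomorphism $\pi_S:U\to H_S$. It fixes $H_S$ pointwise and maps each $U_I$ into itself. We say that $S$ \emph{misses} $I$ if no cut in $S$ separates two indices of $I$. In that case $U_I\le H_S$.

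The \emph{local complex} $\Lk_W$ has top faces $(gH_{W\cup\{\ell\}})_{\ell\in[n]\setminus W}$, for uniform $g\in H_W$. A face with color set $S$ is the same thing as a coset $gH_{W\cup S}$, tagged with $S$.

\subsection{Local homomorphisms}

Let $\Lambda$ be a group with a metric $\dd$ that is invariant under left and right multiplication. Replacing one factor of a product by an element at distance $\eps$ then moves the product by exactly $\eps$, and inversion is an isometry. A map $\phi$ from a group to $\Lambda$ is an \emph{$\eps$-homomorphism} if $\dd(\phi(g)\phi(h),\phi(gh))\le\eps$ for all $g,h$.

\begin{definition}\label{def:local}
Split the indices $0,\dots,n$ into consecutive \emph{blocks} of size $m$, the last one possibly shorter. An \emph{$(m,L)$-window} is a union of at most $L$ consecutive blocks. A matrix is \emph{$(m,L)$-short} if it lies in $U_I$ for such a window $I$.

Let $G\le U$. An \emph{$\eps$-local homomorphism on $G$ at scale $(m,L)$} is a map $\phi$ from the short elements of $G$ to $\Lambda$ such that:
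\begin{enumerate}
\item[(a)] $\phi$ is an $\eps$-homomorphism on $G\cap U_I$ for every window $I$;
\item[(b)] $\dd([\phi(g),\phi(h)],1)\le\eps$ whenever $g\in G\cap U_I$ and $h\in G\cap U_J$ for disjoint windows $I,J$.
\end{enumerate}
\end{definition}

\section{Proof of Theorem~\ref{thm:link}}\label{sec:link}

We prove Theorem~\ref{thm:link} modulo Theorem~\ref{thm:ext}. Put $G=H_W$ and $G_S=H_{W\cup S}$. Throughout this section, $R,S,T$ and their variants are $r$-subsets of $[n]\setminus W$.

Let $\Lambda=\Gamma^G\rtimes G$, where $(h\alpha h^{-1})(g)=\alpha(gh)$ for $\alpha\in\Gamma^G$ and $g,h\in G$. Define
\[
\dd(\alpha h,\alpha'h')=\begin{cases}\Pr_{g\in G}[\alpha(g)\ne\alpha'(g)]&\text{if }h=h',\\ 1&\text{otherwise.}\end{cases}
\]
This metric is invariant under left and right multiplication.

Let $\omega$ be a cochain of defect $\eps$ on $\Lk_W^{(r)}$. For disjoint $S,T$, define $\omega_{S,T}\in\Gamma^G$ by $\omega_{S,T}(g)=\omega(gG_S,gG_T)$. Then $\omega_{T,S}=\omega_{S,T}^{-1}$, and $\omega_{S,T}$ commutes in $\Lambda$ with $G_S\cap G_T$. For uniformly random pairwise disjoint $S,T,R$,
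\begin{equation}\label{eq:defect}
\E\,\dd(\omega_{S,T},\ \omega_{S,R}\,\omega_{R,T})=\eps.
\end{equation}

\subsection{One homomorphism for each color set}\label{sec:gauge}

\begin{lemma}\label{lem:gauge}
There are elements $a_S\in\Gamma^G$ such that $\E\,\dd(a_S\,\omega_{S,T},a_T)\le5\eps$ for random disjoint $S,T$.
\end{lemma}

\begin{proof}
Choose $S_0$ at random. For each $S$ independently, choose a random $S^*$ disjoint from $S_0\cup S$, and put $a_S=\omega_{S_0,S^*}\,\omega_{S^*,S}$. Then
\[
a_S\,\omega_{S,T}\,a_T^{-1}=\omega_{S_0,S^*}\,\omega_{S^*,S}\,\omega_{S,T}\,\omega_{T,T^*}\,\omega_{T^*,S_0}.
\]
Choose a random $R$ disjoint from all five sets, which is possible since there are at least $6r$ colors. Replace each factor $\omega_{A,B}$ by $\omega_{A,R}\,\omega_{R,B}$. The product then telescopes to $1$. The whole experiment is invariant under permuting the colors, so each triple $(A,B,R)$ is uniform among pairwise disjoint triples. By \eqref{eq:defect}, each of the five replacements costs $\eps$ on average. Now fix $S_0$ and the sets $S^*$ so as to do at least as well as the average.
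\end{proof}

Let $\eta_S$ be the average of $\dd(a_S\,\omega_{S,T},a_T)$ over all $T$ disjoint from $S$, so that $\E\,\eta_S\le5\eps$. Define a homomorphism $\psi_S:G_S\to\Lambda$ by $\psi_S(h)=a_Sha_S^{-1}$. If $S,T$ are disjoint and $h\in G_S\cap G_T$, then $h$ commutes with $\omega_{S,T}$, and therefore
\begin{equation}\label{eq:overlap}
\dd(\psi_S(h),\psi_T(h))\le2\,\dd(a_S\,\omega_{S,T},a_T).
\end{equation}

\subsection{Gluing on windows}

Set $m=\lfloor n/(50r)\rfloor\ge1$, so that $n+1\le200rm$. In the rest of this section, windows and short elements are at scale $(m,5)$. A window contains fewer than $5m$ cuts. By a union bound, a random $r$-set avoids any given $10m+2r$ colors with probability at least
\begin{equation}\label{eq:half}
1-\frac{r(10m+2r)}{n/2}\ge\frac12.
\end{equation}

\begin{lemma}\label{lem:glue}
There is a $320\eps$-local homomorphism $\phi$ on $G$ such that $\dd(\phi(h),\psi_S(h))\le8\eta_S$ for every $S$ and every short $h\in G_S$.
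\end{lemma}

\begin{proof}
Let $h\in G_S\cap G_{S'}$ lie in $U_I$ for a window $I$. Choose $T$ uniformly among the sets that miss $I$ and are disjoint from $S\cup S'$. Then $h\in G_T$. By \eqref{eq:half}, these sets make up at least half of the sets disjoint from $S$, and likewise for $S'$. Averaging \eqref{eq:overlap} over $T$ gives
\[
\dd(\psi_S(h),\psi_{S'}(h))\le4\eta_S+4\eta_{S'}.
\]
Define $\phi(h)=\psi_{S'}(h)$, where $S'$ minimizes $\eta_{S'}$ subject to $h\in G_{S'}$. Such sets exist by \eqref{eq:half}. This gives the bound $8\eta_S$.

Now take any two windows $I,J$. At least half of all sets $S$ miss both, so one of these has $\eta_S\le10\eps$. On $G\cap U_I$ and $G\cap U_J$, the map $\phi$ is then within $80\eps$ of the single homomorphism $\psi_S$. Conditions (a) and (b) follow, as they involve three and four values of $\phi$ respectively.
\end{proof}

\subsection{Recovering the vertex labeling}

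Apply Theorem~\ref{thm:ext} with $\rho=200r$. For some $\tau=(2r)^{O(1)}$, part (ii) extends $\phi$ to a $\tau\eps$-homomorphism $\Phi:G\to\Lambda$. Part (i), applied to $W\cup S$, writes each $h\in G_S$ as a product of at most $\tau$ short elements of $G_S$. With Lemma~\ref{lem:glue}, this gives
\begin{equation}\label{eq:close}
\dd(\Phi(h),\psi_S(h))\le\tau^2\eps+8\tau\eta_S\qquad\text{for all }h\in G_S.
\end{equation}
We may assume $\tau\eps<1$, since otherwise any labeling will do. Then $\Phi$ followed by the projection $\Lambda\to G$ is an exact homomorphism. It fixes the short elements, so it is the identity. Hence $\Phi(h)=c_h\,h$ with $c_h\in\Gamma^G$.

Choose $o\in G$ at random and put $b(g)=c_{o^{-1}g}(o)$. Comparing $\Phi(x)\Phi(h)$ with $\Phi(xh)$ shows that
\[
\Pr_o[c_x(o)\,c_h(ox)\ne c_{xh}(o)]\le\tau\eps\qquad\text{for all }x,h\in G.
\]
Take $x$ uniform and $g=ox$. Then, for each $h$, we have $b(gh)=b(g)c_h(g)$ except with probability $\tau\eps$ over $o$ and $g$. For $h\in G_S$, \eqref{eq:close} says that $c_h(g)=a_S(g)a_S(gh)^{-1}$ except with probability $\tau^2\eps+8\tau\eta_S$ over $g$. So the functions $b_S(g)=b(g)a_S(g)$ satisfy
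\begin{equation}\label{eq:invariant}
\Pr_{o,g}[b_S(gh)\ne b_S(g)]\le2\tau^2\eps+8\tau\eta_S\qquad\text{for all }h\in G_S.
\end{equation}

For each vertex $v$ of $\Lk_W^{(r)}$, a coset of some $G_S$, pick a random representative $g_v\in v$ and set $\gamma(v)=b_S(g_v)^{-1}$. Consider a random edge $(u,v)=(gG_S,gG_T)$. Given $S$ and $g$, the element $g^{-1}g_u$ is uniform in $G_S$. So by \eqref{eq:invariant}, $\gamma(u)=b_S(g)^{-1}$ except with probability $2\tau^2\eps+40\tau\eps$. The same holds for $v$. By Lemma~\ref{lem:gauge}, except with probability $5\eps$,
\[
\omega(u,v)=a_S(g)^{-1}a_T(g)=b_S(g)^{-1}b_T(g).
\]
Hence $\omega(u,v)=\gamma(u)\gamma(v)^{-1}$ except with probability $O(\tau^2)\eps$. Fixing $o$ and the representatives completes the proof. \qed

\section{Extension from windows}\label{sec:ext}

\subsection{Setup}

It is enough to lengthen the windows by one block, when the number of blocks is bounded.

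\begin{lemma}[One more block]\label{lem:step}
Let $5\le L\le9$ and $n+1=(L+1)m$. Every element of $U$ is a product of at most $13$ elements that are $(m,L)$-short. Every $\eps$-local homomorphism on $U$ at scale $(m,L)$ extends to an $O(\eps)$-homomorphism on $U$. The implied constant is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ext} modulo Lemma~\ref{lem:step}]
Take the least $\nu\ge0$ with $5\cdot2^\nu m\ge n+1$, so that $\nu\le\log_2\rho$. Enlarge the matrices to size $5\cdot2^\nu m$ and add all the new colors to $W$. This does not change the group $H_W$. The retraction $\pi_W$ preserves each $U_I$. So we may apply $\pi_W$ to a factorization in $U$, and we may replace a local homomorphism $\phi$ on $H_W$ by $\phi\circ\pi_W$ on $U$. It therefore suffices to treat $U$ itself, with $n+1=5\cdot2^\nu m$.

Let $\phi$ be an $\eps$-local homomorphism at scale $(m,L)$, where $5\le L\le9$. Apply Lemma~\ref{lem:step} to $U_I$ for each window $I$ of exactly $L+1$ blocks. Two distinct such windows share at most $L$ blocks, and on that overlap both extensions equal $\phi$. So the extensions define a single map, which satisfies (a) at scale $(m,L+1)$ with error $O(\eps)$. For any $(m,L+1)$-window $I$, its value at $g\in U_I$ is within $O(\eps)$ of a product of at most $13$ values of $\phi$ at $(m,L)$-short elements of $U_I$. Hence (b) also holds with error $O(\eps)$.

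Five such steps take us from scale $(m,5)$ to scale $(m,10)$, and every $(2m,5)$-window is an $(m,10)$-window. After $5\nu$ steps, the whole index set is a window. The error has grown by a factor $O(1)^{5\nu}=\rho^{O(1)}$, which proves (ii). The same steps factor any element into at most $13^{5\nu}$ elements that are $(m,5)$-short, which proves (i).
\end{proof}

The rest of this section proves Lemma~\ref{lem:step}. Call the blocks $\B_0,\dots,\B_L$, and let $\phi$ be the given map. We write $a\approx b$ for $\dd(a,b)=O(\eps)$, and say that $a,b\in\Lambda$ \emph{commute} if $ab\approx ba$. Since $L\le9$, every derivation below uses a bounded number of substitutions in words of bounded length. All the implied constants are therefore absolute.

\subsection{Matrices and group elements}

For $j\ge1$, let $M_j$ be the additive group of $m\times m$ matrices $P$ over $\F[t]$ with $\deg P_{\alpha\beta}\le\kappa(jm+\beta-\alpha)$. For $i<j$, the $(i,j)$ block of an element of $U$ ranges over $M_{j-i}$. We have $M_iM_j\subseteq M_{i+j}$. The scalar matrices $1$ and $\theta=t^{\kappa m}$ both lie in $M_1$.

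Divide each entry of a matrix $P$ by $\theta$, and write $P'$ for the remainder and $P''$ for the quotient. Then $P=P'+\theta P''$, and both $P'$ and $P''$ are additive in $P$.

\begin{lemma}[Division]\label{lem:div}
Let $j\ge3$ and $P\in M_j$. Then $P',P''\in M_{j-1}$. If also $P=A+\theta B$ with $A,B\in M_{j-1}$, then $A=P'-\theta\Delta$ and $B=P''+\Delta$ for some $\Delta\in M_{j-2}$.
\end{lemma}

\begin{proof}
The entries of $P'$ have degree less than $\kappa m$, and $(j-1)m+\beta-\alpha>m$. Division by $\theta$ lowers degrees by $\kappa m$, so $P''\in M_{j-1}$. Finally, $\Delta=B-P''$ satisfies $\theta\Delta=P'-A\in M_{j-1}$, so $\Delta\in M_{j-2}$.
\end{proof}

For $i<j$ and $P\in M_{j-i}$, let $E_{ij}(P)$ be the identity matrix with $P$ placed in block $(i,j)$. These satisfy the Steinberg relations
\[
E_{ij}(P)E_{ij}(Q)=E_{ij}(P+Q),\qquad[E_{ij}(P),E_{jk}(Q)]=E_{ik}(PQ),
\]
\[
[E_{ij}(P),E_{kl}(Q)]=1\quad\text{if }j\ne k\text{ and }i\ne l.
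\]
Put $e_{ij}(P)=\phi(E_{ij}(P))$ for $(i,j)\ne(0,L)$. Call a relation \emph{visible} if its indices do not include both $0$ and $L$. A visible relation lies inside one window, so by (a) the $e_{ij}$ satisfy it up to $\approx$. For $0<j<L$, $P\in M_j$, and $Q\in M_{L-j}$, abbreviate
\[
x_j(P)=e_{0j}(P),\qquad y_j(Q)=e_{jL}(Q),\qquad\pair PQ_j=[x_j(P),y_j(Q)].
\]
We call the elements $x_j(P)$ and $y_j(Q)$ the \emph{$j$-letters}.

\subsection{The missing relations}\label{sec:missing}

\begin{lemma}[Letters commute]\label{lem:letters}
If $j\ne k$, then every $j$-letter commutes with every $k$-letter.
\end{lemma}

\begin{proof}
For two $x$'s or two $y$'s this is a visible relation, so consider $x_j(P)$ and $y_k(Q)$. Lemma~\ref{lem:div} and visible relations give, for $j\ge3$,
\begin{align}
x_j(P)&\approx[x_1(1),e_{1j}(P')]\,[x_1(\theta),e_{1j}(P'')],\label{eq:x1}\\
x_j(P)&\approx[x_{j-1}(P'),e_{j-1,j}(1)]\,[x_{j-1}(P''),e_{j-1,j}(\theta)],\label{eq:x2}
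\end{align}
and also
\begin{equation}\label{eq:y}
y_1(Q)\approx[e_{1,L-1}(Q'),y_{L-1}(1)]\,[e_{1,L-1}(Q''),y_{L-1}(\theta)].
\end{equation}
We treat four cases. In the last three, the factors written with an $e$ commute with the other letter by a visible relation.
\begin{enumerate}
\item If $j<k$, the two letters come from disjoint windows, so (b) applies.
\item If $j>k\ge2$, use \eqref{eq:x1}: $x_1$ commutes with $y_k$ by case 1.
\item If $k=1$ and $2\le j\le L-2$, use \eqref{eq:y}: $x_j$ commutes with $y_{L-1}$ by case 1.
\item If $k=1$ and $j=L-1$, use \eqref{eq:x2}: $x_{L-2}$ commutes with $y_1$ by case 3.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[Interchange]\label{lem:interchange}
Let $0<i<j<L$, $A\in M_i$, $B\in M_{j-i}$, and $C\in M_{L-j}$. Then $\pair A{BC}_i\approx\pair{AB}C_j$.
\end{lemma}

\begin{proof}
Put $x=x_i(A)$, $e=e_{ij}(B)$, and $y=y_j(C)$. Put $u=x_j(AB)\approx[x,e]$ and $v=y_i(BC)\approx[e,y]$. By Lemma~\ref{lem:letters}, both $x$ and $v$ commute with both $u$ and $y$. Using $xex^{-1}\approx ue$ and \eqref{eq:comm},
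\[
xvx^{-1}\approx[ue,y]=u[e,y]u^{-1}[u,y]\approx v[u,y]\approx[u,y]v.
\]
Thus $[x,v]\approx[u,y]$.
\end{proof}

We can now define the image of the corner element $E_{0L}(Z)$. For $Z\in M_L$, put
\[
z(Z)=\pair1{Z'}_1\,\pair\theta{Z''}_1.
\]

\begin{lemma}[The corner]\label{lem:corner}
Each $z(Z)$ commutes with every letter, and $z(Z_1)z(Z_2)\approx z(Z_1+Z_2)$. Moreover, $\pair PQ_j\approx z(PQ)$ for all $0<j<L$, $P\in M_j$, and $Q\in M_{L-j}$.
\end{lemma}

\begin{proof}
Since $L\ge5$, we can apply Lemma~\ref{lem:div} to $P$ when $j\ge3$ and to $Q$ when $j\le2$. We claim that
\begin{align}
\pair PQ_j&\approx\pair1{P'Q}_1\,\pair\theta{P''Q}_1&&\text{if }j\ge3,\label{eq:left}\\
\pair PQ_j&\approx\pair{PQ'}1_{L-1}\,\pair{PQ''}\theta_{L-1}&&\text{if }j\le2.\label{eq:right}
\end{align}
For \eqref{eq:left}, write $x_j(P)\approx x_j(\theta P'')x_j(P')$ and expand by \eqref{eq:comm}. Lemma~\ref{lem:interchange} turns the two resulting commutators into those on the right. They are words in $1$-letters, so conjugation by a $j$-letter has no effect on them. For \eqref{eq:right}, write $y_j(Q)\approx y_j(Q')y_j(\theta Q'')$ and argue in the same way, now with $(L-1)$-letters.

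The element $\pair PQ_1$ is a word in $1$-letters. By \eqref{eq:right}, it is also close to a word in $(L-1)$-letters. So Lemma~\ref{lem:letters} shows that it commutes with every letter. By \eqref{eq:comm}, it is therefore additive in $Q$, up to $\approx$. This proves the first two assertions.

Next, for $\Delta\in M_{L-2}$, two applications of Lemma~\ref{lem:interchange} give
\[
\pair1{\theta\Delta}_1\approx\pair\theta\Delta_2\approx\pair\theta\Delta_1.
\]
Let $A,B\in M_{L-1}$ and $Z=A+\theta B$. Write $A=Z'-\theta\Delta$ and $B=Z''+\Delta$ as in Lemma~\ref{lem:div}. Then
\[
\pair1A_1\,\pair\theta B_1\approx\pair1{Z'}_1\,\pair1{\theta\Delta}_1^{-1}\,\pair\theta\Delta_1\,\pair\theta{Z''}_1\approx z(Z).
\]
So \eqref{eq:left} says that $\pair PQ_j\approx z(PQ)$ for $j\ge3$. For $j\le2$, substituting this into \eqref{eq:right} gives $\pair PQ_j\approx z(PQ')z(\theta PQ'')\approx z(PQ)$.
\end{proof}

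\subsection{Proof of Lemma~\ref{lem:step}}

Group the blocks into three bands: $\B_0$, then $\B_1\cup\dots\cup\B_{L-1}$, then $\B_L$. Every $g\in U$ has a unique expression
\begin{equation}\label{eq:normal}
g=E_{0L}(Z)\,X\,Y\,D_1D_2D_3,\qquad X=\prod_{0<j<L}E_{0j}(P_j),\qquad Y=\prod_{0<j<L}E_{jL}(Q_j),
\end{equation}
where $D_i\in U_I$ for $I$ the $i$th band. The last five factors are short, and
\begin{equation}\label{eq:two}
E_{0L}(Z)=[E_{01}(1),E_{1L}(Z')]\,[E_{01}(\theta),E_{1L}(Z'')].
\end{equation}
This writes $g$ as a product of $13$ short elements. Define
\[
\Phi(g)=z(Z)\,\phi(X)\,\phi(Y)\,\phi(D_1)\phi(D_2)\phi(D_3).
\]
The product of two expressions \eqref{eq:normal} is brought back to that form by boundedly many uses of the rules below. We check that each rule holds in $\Lambda$ up to $\approx$.
\begin{itemize}
\item \emph{Two factors of the same kind merge, and the three kinds $D_i$ commute with each other.} This follows from (a), (b), and the additivity of $z$.
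\item \emph{The corner commutes with $X$ and $Y$, and $[X,Y]=E_{0L}(\sum_jP_jQ_j)$.} By (a), $\phi(X)\approx\prod_jx_j(P_j)$ and $\phi(Y)\approx\prod_jy_j(Q_j)$. By Lemmas~\ref{lem:letters} and~\ref{lem:corner}, $z(Z)$ commutes with both, and
\[
[\phi(X),\phi(Y)]\approx\prod_j\pair{P_j}{Q_j}_j\approx z\Big(\sum_jP_jQ_j\Big).
\]
\item \emph{Conjugation by $D_i$ takes $X$, $Y$, and the corner to factors of the same kind.} The elements $D_i$ and $X$ lie either in a common window or in disjoint windows. So $\phi(D_i)\phi(X)\phi(D_i)^{-1}\approx\phi(D_iXD_i^{-1})$, by (a) or (b). The same holds for $Y$. The corner is a product of two commutators of the form $[X,Y]$ by \eqref{eq:two}, and $z(Z)$ is the corresponding product in $\Lambda$. Conjugating these commutators and applying the two previous rules gives $\phi(D_i)z(Z)\phi(D_i)^{-1}\approx z(\widetilde Z)$, where $E_{0L}(\widetilde Z)=D_iE_{0L}(Z)D_i^{-1}$.
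\end{itemize}
Hence $\Phi(g)\Phi(h)\approx\Phi(gh)$ for all $g,h\in U$. If $g$ is short, then $Z=0$ and the nontrivial factors of \eqref{eq:normal} lie in one window, so $\Phi(g)\approx\phi(g)$. Redefining $\Phi$ to equal $\phi$ on short elements gives the required extension. \qed

\section{The Kaufman--Oppenheim complex as a tester}\label{sec:global}

We now deduce Theorem~\ref{thm:dp}, following the route of \cite[Appendix~B]{OS25}. Write $X=\A_n(\R)$, and take $\F=\F_p$ and $\kappa=3$ in \S\ref{sec:unip}.

\subsection{Links and size}

Commutators of the generators of $K_0$ give every monomial of degree at most $3(j-i)$ in each position $(i,j)$ with $i<j$. Since $s>3n$, reduction modulo $q$ identifies $U$ with $K_0$. The group $K_\ell$ has the same description with the indices ordered $\ell,\dots,n,0,\dots,\ell-1$. Hence $K_0\cap K_\ell=H_{\{\ell\}}$. By cyclic symmetry, the link of any nonempty face $w$ is isomorphic to some $\Lk_W$ with $|W|=|w|-1$.

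We have
\[
|U|=p^{\sum_{i<j}(3(j-i)+1)}=p^{\Theta(n^3)},\qquad N=(n+1)\,|\SL_{n+1}(\R)|/|U|,\qquad|\SL_{n+1}(\R)|=\Theta(Q^{(n+1)^2-1}).
\]
The number of $k$-vertex faces is at most $2^{n+1}|\SL_{n+1}(\R)|\le p^{O(n^3)}N$. Name each vertex by the least matrix in its coset. The faces through a vertex can then be listed with $p^{O(n^3)}$ matrix operations over $\R$. An irreducible $q$ can be found in time $\poly(p,s)$~\cite{Sho90}. For fixed $n$, all of this takes time $\poly(p,\log N)$, so the family is strongly explicit.

\subsection{Known results}

A complex is a \emph{one-sided $\lambda$-expander} if the graph of every link of dimension at least one, including the complex itself, has normalized second eigenvalue at most $\lambda$. It is a \emph{two-sided $\lambda$-expander} if, in addition, all eigenvalues of these graphs are at least $-\lambda$. A $d$-dimensional complex is a \emph{clique complex} if every clique with at most $d+1$ vertices is a face.

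\begin{theorem}[\cite{KO23,KOW25}]\label{thm:ko}
Let $n\ge3$, let $p\ge4n^2$ be prime, and let $s>3n$. Then $X$ is a clique complex and a one-sided $1/(\sqrt p-n)$-expander. If $|\Gamma|<p$, every $\Gamma$-valued cocycle on $X$ is a coboundary.
\end{theorem}

The statements in \cite{KOW25} are for $q=t^s$, so we indicate why an irreducible $q$ is also covered. The clique property is proved in \cite[\S3]{KO23} for general finitely generated algebras. The spectral bound is obtained there by trickling down from the proper links, which do not depend on $q$.

For the last assertion, \cite{KOW25} proves the same vanishing for the infinite complex $X_\infty$ defined over $\F_p[t]$. Reduction modulo $q$ is an isomorphism on vertex links. So $X_\infty\to X$ is a covering, and its deck group is the congruence subgroup modulo $q$. By Steinberg's presentation of $\SL_{n+1}(\F_Q)$~\cite{Ste62}, that subgroup is generated by conjugates of transvections, which have order $p$. A homomorphism $\pi_1(X)\to\Gamma$ is thus trivial on $\pi_1(X_\infty)$, and then trivial on the quotient.

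\begin{theorem}[Swap walks, \cite{DD19}]\label{thm:swap}
If $Y$ is a two-sided $\lambda$-expander of dimension at least $2r-1$, then the graph of $Y^{(r)}$ has normalized second eigenvalue at most $r^2\lambda$.
\end{theorem}

\begin{theorem}[Local to global, \cite{DD24b}, in the form used in \cite{KOW25}]\label{thm:ltg}
Suppose a one-sided $\lambda$-expander has dimension at least $3$, and all its vertex links have coboundary expansion at least $\beta$ over $\Gamma$. Then it has cosystolic expansion at least $(1-\lambda)\beta/24-\mathrm e\lambda$ over $\Gamma$.
\end{theorem}

\begin{theorem}[Agreement up to a cover, {\cite[Theorem~3.1]{DD24a}} for the V-test]\label{thm:dd}
Let $\delta>0$ and $k\ge\exp(\poly(1/\delta))$. Let $r\ge\poly(k)$ and $d\ge\exp(\poly(r))$. Suppose that $Y$ is a $d$-dimensional clique complex such that:
\begin{enumerate}
\item $Y$ is a two-sided $1/d^2$-expander;
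\item $(Y_w)^{(r)}$ is connected for every face $w$ with $0\le|w|\le r$, and is simply connected when $|w|=1$;
\item $Y^{(r)}$ has cosystolic expansion at least $\exp(-r^{.99})$ over every group.
\end{enumerate}
If $(f_w)$ passes the V-test on $k$-vertex faces with probability at least $\delta$, then there are an $\ell$-sheeted cover $\widetilde Y\to Y$, with $\ell\le\poly(1/\delta)$, and a function $\tilde f$ on the vertices of $\widetilde Y$ with the following property. With probability at least $\delta^{O(1)}$ over $w$, some lift of $w$ carries values of $\tilde f$ that differ from $f_w$ on at most an $\exp(-1/\delta^{\Omega(1)})$ fraction of $w$.
\end{theorem}

\noindent In \cite{DD24a}, the expansion required in condition 3 is $\exp(-\alpha r/k)$, where $\alpha$ is a fixed power of $\delta$. The hypothesis $r\ge\poly(k)$ makes this at most $\exp(-r^{.99})$.

\subsection{Proof of Theorem~\ref{thm:dp}}

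Choose $r=\poly(k)$ and $d=\exp(\poly(k))$ large enough for Theorem~\ref{thm:dd}. We may also take $r$ larger than any absolute constant, and $d\ge2^r$. Let $n\ge2d^2$ and $p\ge4n^2$. Let $Y$ be the $d$-skeleton of $X$. It is a clique complex by Theorem~\ref{thm:ko}, and it has the same V-test as $X$. We verify the three conditions.

\emph{Condition 1.} Each graph in question is the graph of a link of $X$ with at least $n-d+2$ colors. Its second eigenvalue is at most $1/(\sqrt p-n)\le1/d^2$. Its least eigenvalue is at least $-1/(n-d+1)\ge-1/d^2$. To see this, expand $\E\big(\sum_{v\in\sigma}f(v)\big)^2\ge0$ for an eigenfunction $f$ and a random top face $\sigma$ of the link.

\emph{Condition 2.} The links of $Y^{(r)}$ are complexes of the form $(Y_w)^{(r)}$. By Theorem~\ref{thm:swap}, the graphs of all such complexes have second eigenvalue at most $\lambda=r^2/d^2<1$. In particular, they are connected. For $1\le|w|\le r$, the weighted $2$-skeleton of $(Y_w)^{(r)}$ is that of some $\Lk_W^{(r)}$ with $|W|<r$. By Theorem~\ref{thm:link}, it has coboundary expansion $\beta=(2r)^{-O(1)}$ over every group. So every homomorphism out of its fundamental group is trivial, and it is simply connected.

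\emph{Condition 3.} We have just seen that $Y^{(r)}$ is a one-sided $\lambda$-expander whose vertex links have coboundary expansion at least $\beta$. Since $\lambda$ is exponentially small in $r$, Theorem~\ref{thm:ltg} gives cosystolic expansion at least $\beta/50\ge\exp(-r^{.99})$.

Theorem~\ref{thm:dd} now gives an $\ell$-sheeted cover and a function $\tilde f$. The cover is described by a cocycle with values in the symmetric group on $\ell$ letters. Because $k\ge\exp(\poly(1/\delta))$, we have $\ell!\le k<p$, so this cocycle is a coboundary by Theorem~\ref{thm:ko}. Thus the cover consists of $\ell$ disjoint copies of $Y$. On one of the copies, $\tilde f$ is close to $f_w$ with probability at least $\delta^{O(1)}/\ell=\delta^{O(1)}$. This is $\delta$-soundness. \qed

\end{document}
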